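# A central limit theorem for Borel functionals of discretized semimartingales with jumps of arbitrary activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional stable central limit theorem for random functionals $f(\omega,t,z,x)$ of the position $z$ and the normalized increment $x$ of an Itô semimartingale with invertible diffusion matrix. The test function is only Borel in $(z,x)$ and need not be even. The jumps may have any Blumenthal–Getoor index in $[0,2]$. The proof combines an Edgeworth expansion in total variation, which requires no Malliavin regularity, with an exact corrector for Riemann sums.

## 1. Introduction

Let $\Delta=\Delta_n\to0$, $\varepsilon=\sqrt\Delta$ and $t_i=i\Delta$. For a $d$-dimensional Itô semimartingale $X$, consider
$$V^n_t=\Delta\sum_{0\le i<[t/\Delta]}f\Big(\omega,t_i,X_{t_i},\frac{X_{t_{i+1}}-X_{t_i}}{\varepsilon}\Big).$$

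Extending [3, 11], Diop [6, Theorems 3.5 and 3.7] proved a central limit theorem (CLT) for $V^n$. He assumes that $f$ is $C^1$ in $(z,x)$ and Hölder of order greater than $1/2$ in $t$, and that the jumps have finite variation. He also requires $f$ to be even in $x$, unless drift and leverage vanish. He notes that no CLT is known for jump index greater than 1.

**Best previous results.** To my knowledge, these are as follows.

- *General test functions.* Parity is removed by Kinnebrock and Podolskij [15] and by Jacod and Protter [12, §5.3]. When the diffusion matrix is invertible, [12] allows continuous functions that are $C^1$ off finitely many hyperplanes, with a controlled gradient. Random weights are treated in [12, Chapter 10]. The jumps have finite variation.
- *Discontinuous test functions.* Indicators of half-lines are treated in [16, 17]. Jacod [10, Theorem 2.5] treats all bounded Borel $f(x)$ and arbitrary jumps, but only for Lévy processes, whose increments are i.i.d.
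- *Infinite variation jumps with stochastic coefficients.* CLTs are known for particular statistics under stable-like jumps, notably empirical characteristic functions [14] and truncated quadratic variations [4]. Related expansions of characteristic functions appear in [5].
- *Irregular dependence on $z$.* For bounded Borel $f(z)$, the error is $O(\sqrt{\Delta\log(1/\Delta)})$ for Markov processes with suitable transition density bounds [8]. Sharper results use Sobolev regularity, assumptions on the marginal laws, or stationarity [1, 2].

**What is new.** Theorem 1 gives the following simultaneously, in every dimension and without a Markov assumption.

1. No regularity in $(z,x)$ and no parity are required.
2. Every jump index up to and including 2 is allowed. For example, the jump part may be the integral of an Itô semimartingale against an arbitrary pure-jump Lévy process.
3. The time regularity of $f$ is lowered to the sharp modulus $o(|t-s|^{1/2})$.

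As in the earlier results for non-smooth $f$, the diffusion matrix must be invertible. This cannot be dropped for Borel $f$ (Section 8). The earlier theorems for smooth $f$ and a degenerate diffusion matrix are not superseded.

The proof uses two known ideas: freezing the coefficients shortly before the terminal time, due to Fournier and Printems [7], and the martingale–coboundary method of Gordin [9].

## 2. Results

On a filtered probability space satisfying the usual conditions, let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta1_{|\delta|\le1})\star(\mathfrak p-\mathfrak q)_t+(\delta1_{|\delta|>1})\star\mathfrak p_t .$$
Here $W$ is a multidimensional Brownian motion, $\mathfrak p$ is a Poisson measure with compensator $\mathfrak q=dt\,\lambda(dy)$, and $b_t$ and $\delta_t(y)$ are predictable. Put $c=\sigma\sigma^\top$, and let $\varphi_c$ be the $N(0,c)$ density.

Given stopping times $\tau_k\uparrow\infty$, write $Z^{[k]}_t=Z_{t\wedge\tau_k}1_{\tau_k>0}$. We call $Z$ locally bounded if each $Z^{[k]}$ is bounded for some such sequence.

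Fix $p\ge0$ and put $w(x)=(1+|x|)^p$. **We assume $p<1$, unless $\delta=0$, in which case $p$ is arbitrary.** For Lévy measures $F,F'$ with finite second moment and $0<h\le1$, define
$$D_h(F,F')=\sup_\phi\Big|\int\big(h\phi(x/h)-h\phi(0)-x\cdot\nabla\phi(0)\big)(F-F')(dx)\Big|.\tag{1}$$
The supremum is over all $\phi\in C^2$ with $|\nabla^j\phi|\le w$ for $j=0,1,2$.

**(H)** The drift $b$ is locally bounded. The process $\sigma$ is an Itô semimartingale with locally bounded differential characteristics. The matrices $c_t$ and $c_{t-}$ are invertible for all $t$.

**(J)** There are $\tau_k\uparrow\infty$ and finite deterministic functions $\gamma_k$ with $|\delta^{[k]}_t(y)|\le\gamma_k(y)$ and $\int(1\wedge\gamma_k^2)\,d\lambda<\infty$. For each $k$ and $T$, the images $F_t$ of $\lambda|_{\{\gamma_k\le1\}}$ under $\delta^{[k]}_t$ satisfy
$$\sup_{h\le1,\ 0\le v\le h^2,\ t\le T}E\,D_h(F_{t+v},F_t)^2<\infty,\qquad \lim_{h\to0}\sup_{0\le v\le h^2}\int_0^TE\,D_h(F_{t+v},F_t)^2dt=0.\tag{2}$$
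Mass at the origin is always discarded.

**(F)** The vector-valued function $f$ is measurable for the product of the optional $\sigma$-field and the Borel $\sigma$-field in $(z,x)$. There are $\tau_k\uparrow\infty$, constants $C_k$ and nondecreasing functions $\varpi_k(v)=o(\sqrt v)$, as $v\to0$, such that for $|z|\le k$,
$$|f^{[k]}(t,z,x)|\le C_kw(x),\qquad |f^{[k]}(t,z,x)-f^{[k]}(s,z,x)|\le\varpi_k(|t-s|)\,w(x).$$

The centering uses the law $\pi^n_s$ of a normalized increment of the Lévy process obtained by freezing the coefficients at time $s$:
$$\widehat{\pi^n_s}(\xi)=\exp\Big\{i\varepsilon\,\xi\cdot b_s-\tfrac12\xi^\top c_s\xi+\Delta\int_{|\delta_s|\le1}\big(e^{i\xi\cdot\delta_s/\varepsilon}-1-i\xi\cdot\delta_s/\varepsilon\big)d\lambda\Big\}.$$
Let $\ell^{jkl}_s\,ds$ be the covariation of the continuous martingale parts of $c^{jk}$ and $X^l$. With $f_s=f(s,X_s,\cdot)$, put
$$A_s=-\frac14\sum_{j,k,l}\ell^{jkl}_s\int f_s\,\partial_{jkl}\varphi_{c_s},\qquad R_s=\int f_s(x)\,x^\top c_s^{-1}\sigma_s\,\varphi_{c_s}(x)\,dx,$$
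$$\Sigma_s=\int f_sf_s^\top\varphi_{c_s}-\Big(\int f_s\varphi_{c_s}\Big)\Big(\int f_s\varphi_{c_s}\Big)^{\!\top}-R_sR_s^\top .$$

**Theorem 1.** *Under (H), (J) and (F),*
$$\frac1{\sqrt\Delta}\Big(V^n_t-\int_0^t\pi^n_s(f_s)\,ds\Big)\longrightarrow\int_0^tA_s\,ds+\int_0^tR_s\,dW_s+\int_0^t\Sigma_s^{1/2}\,d\overline W_s$$
*stably in law for the Skorokhod topology. Here $\overline W$ is a Brownian motion on an extension of the space, independent of $\mathcal F$.*

Condition (2) is preserved under sums of Lévy measures. It holds in the following standard situations.

**Proposition 2.** *Fix $k$ and write $\delta=\delta^{[k]}$, $\gamma=\gamma_k$, with $|\delta|\le\gamma$. Take all $\lambda$-integrals over $\{\gamma\le1\}$. Each of the following implies (2).*

*(a) $\int\gamma\,d\lambda<\infty$. No time regularity is needed.*

*(b) For some $r\in(1+p,2]$, we have $\int\gamma^rd\lambda<\infty$ and $E\big(\int|\delta_t-\delta_s|^rd\lambda\big)^{2/r}\le C|t-s|^{r-1}$.*

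*(c) $F_t(dx)=a_t(x)F(dx)$ with $F$ deterministic and, for some $r\in(1,2]$, we have $\int|x|^rF(dx)<\infty$ and $\sup_xE|a_t(x)-a_s(x)|^2\le C|t-s|^{r-1}$.*

For example, let $\lambda$ be any Lévy measure and $\delta_t(y)=\alpha_{t-}y$, where $\alpha$ is an Itô semimartingale with locally bounded differential characteristics. Strictly before suitable times $\tau_k$, the process $\alpha$ is bounded and agrees with one having bounded jumps and characteristics. Doob's inequality then gives (b) with $r=2$.

**Corollary 3.** *Assume (H), (F), and $|\delta^{[k]}|\le\gamma_k$ with $\int(1\wedge\gamma_k)\,d\lambda<\infty$. Put $b^0_s=b_s-\int_{|\delta_s|\le1}\delta_s\,d\lambda$. Then Theorem 1 holds with $N(0,c_s)$ in place of $\pi^n_s$, and with $A_s-\int f_s\,(b^0_s\cdot\nabla\varphi_{c_s})$ in place of $A_s$.*

This drift vanishes if $f$ is even in $x$, or if $b^0=0$ and $\ell=0$. Thus, for invertible $c$, Corollary 3 contains both of Diop's theorems and removes all their smoothness assumptions in $(z,x)$.

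Taking $f=g(z)$ in Theorem 1 gives the following.

**Corollary 4.** *Under (H) and (J), every locally bounded Borel function $g$ satisfies*
$$\sup_{t\le T}\Big|\Delta\sum_{i<[t/\Delta]}g(X_{t_i})-\int_0^tg(X_s)\,ds\Big|=o_P(\sqrt\Delta).$$

## 3. The jump condition and localization

**Proof of Proposition 2.** We may assume $p<1$. Let $\chi(v)=\min(v,v^p)$, and let $\psi$ be the integrand in (1). Then
$$|\psi(x)+x\cdot\nabla\phi(0)|\le Ch\chi(|x|/h),\qquad|\nabla\psi(x)|\le C\chi(|x|/h),\qquad|\psi(x)|\le C\min(|x|,|x|^2/h).$$

(a) The first bound gives
$$D_h(F_t,F_s)\le\int|\delta_t-\delta_s|\,d\lambda+C\int h\chi(\gamma/h)\,d\lambda .$$
Both terms are bounded. The second tends to 0 by dominated convergence. For the first, use continuity of time translations in $L^1(dt\otimes P\otimes\lambda)$.

(b) Let $r'=r/(r-1)$. Since $r'\ge r>pr'$, we have $\chi(v)^{r'}\le v^r$, and $\chi(v)^{r'}=o(v^r)$ as $v\to\infty$. Hence $\|\chi(\gamma/h)\|_{L^{r'}(\lambda)}=o(h^{1-r})$. The second bound and Hölder's inequality give $D_h(F_t,F_s)\le o(h^{1-r})\|\delta_t-\delta_s\|_{L^r(\lambda)}$. This tends to 0 in $L^2(P)$, uniformly for $|t-s|\le h^2$.

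(c) For $|t-s|\le h^2$, the third bound and Minkowski's inequality give
$$\|D_h(F_t,F_s)\|_{L^2(P)}\le C\int h^{r-1}\min(|x|,|x|^2/h)\,F(dx).$$
The integrand is at most $|x|^r$ and tends to 0. ∎

Fix $T$. We claim that it suffices to prove Theorem 1 on $[0,T]$ under the following assumptions.

- **(S1)** $X=X_0+\int b\,ds+\int\sigma\,dW+\delta\star(\mathfrak p-\mathfrak q)$, with $|b|\le K$, $|\delta|\le\gamma$ and $\int\gamma^2d\lambda<\infty$. If $p\ge1$, then $\gamma=0$. The images $F_t$ of $\lambda$ under $\delta_t$ satisfy (2). In the definition of $\pi^n_s$, the restriction $|\delta_s|\le1$ is omitted.
- **(S2)** $c_t\in\mathcal C=\{c:K^{-1}I\le c\le KI\}$, and $\sigma$ has bounded differential characteristics.
- **(S3)** The bounds in (F) hold for all $t$ and $z$, with one constant and one function $\varpi$.

*Reduction to (S3).* Replace $f$ by $f^{[k]}1_{|z|\le k}$.

*Reduction to (S2).* Let $\mathcal K_k=\{\sigma:k^{-1}I\le\sigma\sigma^\top\le kI\}$. Stop $\sigma$ at the minimum of its localizing time and its exit time from $\mathcal K_k$. If this time is 0, use a fixed matrix of $\mathcal K_k$ instead. Delete the final jump if it ends outside $\mathcal K_{2k}$. The sizes of such jumps are bounded below, so the characteristics remain bounded.

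*Reduction to (S1).* Choose $m\ge1$ with $\lambda(\gamma_k>m)\le1/k$. Use the jump coefficient $\delta^{[k]}1_{\gamma_k\le m}$ and the bounded drift
$$b^{[k]}+\int_{\gamma_k\le m,\ |\delta^{[k]}|>1}\delta^{[k]}d\lambda-\int_{\gamma_k>m,\ |\delta^{[k]}|\le1}\delta^{[k]}d\lambda .$$
The jumps with $1<\gamma_k\le m$ satisfy (2), by the proof of Proposition 2(a).

On events whose probabilities tend to 1 as $k\to\infty$, these changes leave $X$, $V^n$ and the limit process unchanged on $[0,T]$. On those events, the old and new $\pi^n_s$ are convolutions of one common law with compound Poisson laws of intensity $O(\Delta)$ and jump size at most $m/\varepsilon$. Their integrals of $f_s$ therefore differ by $O(\Delta\varepsilon^{-p})=o(\varepsilon)$, and not at all if $\delta=0$. This proves the claim.

Assume (S1)–(S3) until the end of the proof of Theorem 1. Itô's formula and orthogonal projection on $W$ give
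$$c_t=c_0+\int_0^t\tilde b_s\,ds+\int_0^t\vartheta_s\,dW_s+Z_t,\qquad E|c_t-c_s|^2+E|\sigma_t-\sigma_s|^2\le C|t-s|.\tag{3}$$
Here $\tilde b$ and $\vartheta$ are bounded, $Z$ is a square-integrable martingale orthogonal to $W$, and $\ell=\vartheta\sigma^\top$.

We also use the following standard consequence of Brownian martingale representation.

**(O)** A square-integrable function of $W_{t+v}-W_t$, with an $\mathcal F_t$-measurable parameter, is its conditional mean plus a stochastic integral against $W$. Given $\mathcal F_t$, it is therefore uncorrelated with the increment over $[t,t+v]$ of any square-integrable martingale orthogonal to $W$.

## 4. Frozen laws

For a signed measure $\nu$, put $\|\nu\|=\int w\,d|\nu|$ and $\nu g(y)=\int g(y+x)\,\nu(dx)$. We identify densities with measures. Since $w(x+y)\le w(x)w(y)$, we have $\|\nu*\nu'\|\le\|\nu\|\|\nu'\|$, and $|\nu g|\le\|\nu\|w$ whenever $|g|\le w$. Fix a countable set $\mathcal D\subset\{g\in C_c:|g|\le w\}$ such that $\|\nu\|=\sup_{g\in\mathcal D}|\nu(g)|$ for all $\nu$.

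Call $\Theta=(b,c,F)$ *admissible* if $|b|\le K$, $c\in\mathcal C$, and
$$\int(|x|^2\wedge a^2)\,F(dx)\le\int(\gamma^2\wedge a^2)\,d\lambda\quad\text{for all }a>0.$$
These triplets form a convex set containing every $\Theta_t=(b_t,c_t,F_t)$. Put
$$d_h(\Theta,\Theta')=|b-b'|+D_h(F,F'),\qquad\varrho_h(\Theta,\Theta')=|c-c'|+h\,d_h(\Theta,\Theta').$$

For a given $h\le1$, let $\mu^\Theta_u$ be the law at time $u$ of the Lévy process with generator
$$L_\Theta\phi(y)=\tfrac12c:\nabla^2\phi(y)+hb\cdot\nabla\phi(y)+h^2\!\int\big(\phi(y+x/h)-\phi(y)-x\cdot\nabla\phi(y)/h\big)F(dx).$$
If $0<a\le1$ and $|\nabla^j\phi|\le a^{-j/2}w$ for $j\le2$, then
$$|(L_\Theta-L_{\Theta'})\phi|\le Ca^{-1}\varrho_{h\sqrt a}(\Theta,\Theta')\,w.\tag{4}$$
This follows by applying (1), at scale $h\sqrt a$, to $x\mapsto\phi(y+\sqrt a\,x)/w(y)$.

Let $J$ be the compensated jump part, over a time interval of length at most $h^2$, of $X$ or of a Lévy process with admissible triplet. Splitting the jumps at size $a$ gives
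$$E|J/h|^2\le C,\qquad E|J/h|\le\Big(\int(\gamma^2\wedge a^2)\,d\lambda\Big)^{1/2}+Ch/a.\tag{5}$$
Thus $E|J/h|\to0$ uniformly as $h\to0$.

**Lemma 5.** *The following hold uniformly over admissible $\Theta,\Theta'$ and $h,u\in(0,1]$.*

*(a) If $|g|\le w$, then $|\nabla^j(\mu_u^\Theta g)|\le Cu^{-j/2}w$ for $j\le3$.*

*(b) For $a\in[u,1]$, we have $\|\mu_u^{\Theta'}-\mu_u^\Theta\|\le C\varrho_{h\sqrt a}(\Theta,\Theta')$.*

*(c) There is a bounded deterministic function $e(h,u)$, tending to 0 as $h\to0$ locally uniformly in $u\in(0,1]$, such that*
$$\|\mu_u^\Theta-\varphi_{uc}\|+u\|\nabla^2(\mu_u^\Theta-\varphi_{uc})\|\le e(h,u),\tag{6}$$
$$\big\|\mu_u^{\Theta'}-\mu_u^\Theta-\tfrac u2(c'-c):\nabla^2\varphi_{uc}\big\|\le C\big(h\,d_h(\Theta,\Theta')+|c'-c|^2+e(h,u)|c'-c|\big).\tag{7}$$

*Proof.* Write $\mu^\Theta_u=\varphi_{uc}*\eta_u$, where $\eta_u$ is the law of the drift and jump part. By (5), $\int w^2d\eta_u\le C$. Also $\|\nabla^j\varphi_{uc}\|\le C_ju^{-j/2}$, which gives (a). Since $\partial_c\varphi_{uc}=\frac u2\nabla^2\varphi_{uc}$, the first two $c$-derivatives of $\mu_u^\Theta$ are bounded in norm.

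For (b) we may therefore assume $c=c'$. For $g\in\mathcal D$, differentiating $v\mapsto\eta'_v\eta_{u-v}\varphi_{uc}g$ gives
$$(\mu_u^{\Theta'}-\mu_u^\Theta)g=\int_0^u\eta'_v\eta_{u-v}(L_{\Theta'}-L_\Theta)\varphi_{uc}g\,dv .$$
We have $|\nabla^j(\varphi_{uc}g)|\le C(a/u)a^{-j/2}w$ for $j\le2$. By (4), the integrand is at most $Cu^{-1}\varrho_{h\sqrt a}\,w$ in absolute value. This proves (b).

For $\psi=\varphi_{uc}$ or $\psi=u\nabla^2\varphi_{uc}$, the norm $\|\psi*\eta_u-\psi\|$ is uniformly bounded. For $u\ge u_0$ it is at most $C_{u_0}\int(1\wedge|x|)w\,d\eta_u$, which tends to 0 by (5) and Cauchy–Schwarz. This proves (6).

For (7), first change $(b',F')$ to $(b,F)$ using (b) with $a=1$. Then apply Taylor's formula in $c$ and use (6). ∎

## 5. An expansion in total variation

For $t\le T+1$, $h\le1$ and $r\in[0,1]$, put
$$Y_r=\frac{X_{t+rh^2}-X_t}h,\qquad B_r=\frac{W_{t+rh^2}-W_t}h,\qquad\Theta(r)=\Theta_{t+rh^2},\qquad c(r)=c_{t+rh^2}.$$
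For some $\bar p>2$, the variables $w(Y_r)$ are bounded in $L^{\bar p}$. This follows from $E|Y_r|^2\le C$ if $p<1$, and from Burkholder's inequality if $\delta=0$. By (3) and (5), $E|Y_r-\sigma_tB_r|\to0$ uniformly as $h\to0$. Consequently
$$(1\wedge|Y_r-\sigma_tB_r|)\,\big(w(Y_r)+w(\sigma_tB_r)\big)\to0\quad\text{in }L^2,\text{ uniformly in }t,r.\tag{8}$$
Up to a constant, this variable bounds $|\phi(Y_r)-\phi(\sigma_tB_r)|$ for every $\phi$ with $|\phi|+|\nabla\phi|\le w$.

Let $g\in\mathcal D$ and $0\le r_0\le r_1<u\le1$. If $\Theta$ is admissible and $\mathcal F_{t+r_0h^2}$-measurable, Itô's formula gives
$$E\big[\mu^\Theta_{u-r_1}g(Y_{r_1})-\mu^\Theta_{u-r_0}g(Y_{r_0})\,\big|\,\mathcal F_t\big]=E\Big[\int_{r_0}^{r_1}(L_{\Theta(r)}-L_\Theta)\mu^\Theta_{u-r}g(Y_r)\,dr\,\Big|\,\mathcal F_t\Big].\tag{9}$$
All the derivatives involved are bounded, because $r_1<u$.

**Lemma 6.** *For $0<a\le u\le1$, let $\Phi_a(g)=\mu_a^{\Theta(u-a)}g(Y_{u-a})$. Then*
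$$E\sup_{g\in\mathcal D}\big|E[g(Y_u)-\Phi_a(g)\mid\mathcal F_t]\big|\le Ch\sqrt a .$$
*In particular, taking $a=u$,*
$$E\big\|\operatorname{Law}(Y_u\mid\mathcal F_t)-\mu_u^{\Theta_t}\big\|\le Ch.\tag{10}$$

*Proof.* Apply (9) on $[u-a,u-a/2]$ with $\Theta=\Theta(u-a)$. Then change the frozen triplet to $\Theta(u-a/2)$ using Lemma 5(b). Put $\Gamma_r=w(Y_r)\,\varrho_{h\sqrt a}(\Theta(r),\Theta(u-a))$. By (4) and Lemma 5(a),
$$\big|E[\Phi_{a/2}(g)-\Phi_a(g)\mid\mathcal F_t]\big|\le C\,E\Big[\Gamma_{u-a/2}+\frac1a\int_{u-a}^{u-a/2}\Gamma_r\,dr\,\Big|\,\mathcal F_t\Big].$$
The right side does not depend on $g$. The time gaps involved are at most $(h\sqrt a)^2$, so (2), (3) and Cauchy–Schwarz give $E\Gamma_r\le Ch\sqrt a$.

Now sum over $a,a/2,a/4,\dots$. Since $g$ is bounded and uniformly continuous, $\Phi_a(g)\to g(Y_u)$ in $L^1$ as $a\to0$. ∎

**Notation on the grid.** Take $h=\varepsilon$ and $t=t_i$. Write $X_i,\sigma_i,c_i$ for values at $t_i$, and $E_i=E[\,\cdot\mid\mathcal F_{t_i}]$. Let $\Pi_{i,u}$ be the conditional law of $Y_u$ given $\mathcal F_{t_i}$. For an array $\xi=(\xi^n_i)$, put
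$$[\xi]_r=\Big(\Delta\sum_{0\le i\le T/\Delta}E|\xi_i|^r\Big)^{1/r}.$$
We write $\xi_i=\mathbf o(a_n)$ if $[\xi]_1/a_n\to0$.

Extend $b,F,\vartheta$ to negative times by their values at 0. Let $\bar b_i,\bar F_i,\bar\vartheta_i$ be their averages over $[t_i-\Delta,t_i]$, which are $\mathcal F_{t_i}$-measurable. Put
$$\bar\Theta_i=(\bar b_i,c_i,\bar F_i),\qquad\mu_{i,u}=\mu_u^{\bar\Theta_i},\qquad\bar\ell_i=\bar\vartheta_i\sigma_i^\top,\qquad q_{i,u}=-\frac{u^2}4\sum_{j,k,l}\bar\ell_i^{jkl}\partial_{jkl}\varphi_{uc_i}.$$
Then
$$\int_0^1\Big([d_\varepsilon(\Theta_{t_i+r\Delta},\bar\Theta_i)]_2^2+[\vartheta_{t_i+r\Delta}-\bar\vartheta_i]_2^2\Big)dr\to0,\qquad[d_\varepsilon(\bar\Theta_{i+1},\bar\Theta_i)]_2\to0.\tag{11}$$
Indeed, by convexity the integral of the first term is at most
$$2\sup_{0\le v\le2\Delta}\int_{-\Delta}^TE\,d_\varepsilon(\Theta_{t+v},\Theta_t)^2dt.$$
This tends to 0 by (2), the triangle inequality, and continuity of translations of $b$ in $L^2(dt\otimes P)$. The term with $\vartheta$ is treated like $b$. The last limit in (11) follows from the first by convexity.

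**Proposition 7.** *The quantity $\varepsilon^{-1}\big[\|\Pi_{i,u}-\mu_{i,u}-\varepsilon q_{i,u}\|\big]_1$ is bounded uniformly in $n$ and $u\in(0,1]$. It tends to 0 for each $u$.*

*Proof.* Boundedness follows from (10), Lemma 5(b), the first part of (2), and $\|q_{i,u}\|\le C$.

Fix $u$ and $a_0\in(0,u)$. By (11), we can choose $a=a_n\in[a_0/2,a_0]$ such that $[d_\varepsilon(\Theta(u-a),\bar\Theta_i)]_2\to0$. All $\mathbf o$-terms below have bounds independent of $g\in\mathcal D$. By (9),
$$E_i\Phi_a(g)-\mu_{i,u}(g)=E_i\big[(\mu_a^{\Theta(u-a)}-\mu_{i,a})g(Y_{u-a})\big]+\int_0^{u-a}E_i\big[(L_{\Theta(r)}-L_{\bar\Theta_i})\mu_{i,u-r}g(Y_r)\big]dr.\tag{12}$$
Put
$$S(r)=\tfrac12E_i\big[(c(r)-c_i):\nabla^2(\varphi_{(u-r)c_i}g)(\sigma_iB_r)\big].$$
We claim that (12) equals
$$aS(u-a)+\int_0^{u-a}S(r)\,dr+\mathbf o(\varepsilon).\tag{13}$$
Apply (7) to the first term of (12), and split off the diffusion part of the generators in the second. All semigroup times are at least $a_0/2$. There are three kinds of error.

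- Changes of drift and Lévy measure cost at most $C_{a_0}\varepsilon\,d_\varepsilon(\Theta(r),\bar\Theta_i)\,w(Y_r)$. They contribute $\mathbf o(\varepsilon)$, by Cauchy–Schwarz, (11) and the choice of $a$.
- Since $c$ is bounded, Hölder's inequality and (3) give $E[w(Y_r)|c(r)-c_i|^2]\le C\Delta^{1-1/\bar p}=o(\varepsilon)$.
- The remaining errors are the last term of (7), the replacement of $\mu_{i,u-r}$ by $\varphi_{(u-r)c_i}$, and the replacement of $Y_r$ by $\sigma_iB_r$. By (6) and (8), each is at most $|c(r)-c_i|$ times a variable tending uniformly to 0 in $L^2$. By (3), each contributes $\mathbf o(\varepsilon)$.

This proves (13).

Now insert the decomposition (3) into $S(r)$. The drift contributes $O(\Delta)$, and $Z$ contributes 0 by (O). By (11), the Brownian integral can be replaced by $\varepsilon\bar\vartheta_iB_r$ at cost $\mathbf o(\varepsilon)$, uniformly in $r$. Gaussian integration by parts then gives
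$$S(r)=\frac{\varepsilon r}2\Lambda+\mathbf o(\varepsilon),\qquad\Lambda=\sum_{j,k,l}\bar\ell^{jkl}_i\,\partial_{jkl}(\varphi_{uc_i}g)(0).$$
Hence (13) equals $\varepsilon(u^2-a^2)\Lambda/4+\mathbf o(\varepsilon)$.

We have $q_{i,u}(g)=u^2\Lambda/4$ and $a^2|\Lambda|\le Ca^2u^{-3/2}\le C\sqrt{a_0}$. Together with Lemma 6, this shows that the limit superior of the quantity in the statement is at most $C\sqrt{a_0}$, with $C$ independent of $a_0$. Let $a_0\to0$. ∎

## 6. Riemann sums of Borel functions

For a measure $\nu$, write $\nu\circ g(z)=\int g(z+\varepsilon y)\,\nu(dy)$. Let $\iota$ be the unit mass at 0.

### 6.1 A substitute for continuity

A *regular field* is a bounded optional field $g_t(\omega,z)$, Borel in $z$, such that
$$\sup_z|g_t(z)-g_s(z)|\le C\big(\varpi(|t-s|)+|\sigma_t-\sigma_s|\big).$$
For example, $\int f(t,z,x)\nabla^j\varphi_{c_t}(x)\,dx$ is regular for each $j$. So are the fields that give $R_t$ and $\Sigma_t$ when evaluated at $z=X_t$.

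An array of $\mathcal F_{t_i}$-measurable signed measures $\nu_i$ is *tame* if its total variations are bounded and its total variation distance to some fixed norm-compact set of measures is $\mathbf o(1)$. Tameness is preserved by convolution and by taking $|\nu_i|$. For fixed $u$, the array $q_{i,u}$ is tame. So is $\Pi_{i,u}$, because (6) and (10) give
$$\|\Pi_{i,u}-\varphi_{uc_i}\|=\mathbf o(1).\tag{14}$$

**Lemma 8.** *If $g$ is regular, $\nu_i$ is tame and $u\in[0,1]$, then*
$$\nu_i\circ g_{t_i}(X_{t_i+u\Delta})=\nu_i(\mathbb R^d)\,g_{t_i}(X_i)+\mathbf o(1).$$
*In particular,*
$$\int_0^1|g_{t_i+u\Delta}(X_{t_i+u\Delta})-g_{t_i}(X_i)|\,du=\mathbf o(1).\tag{15}$$

*Proof.* We first show that, for fixed $y$,
$$g_{t_i}(X_i+\varepsilon y)-g_{t_i}(X_i)=\mathbf o(1).\tag{16}$$
Fix $\eta\in(0,1/2)$. Indices with $t_i<\eta$ contribute $O(\eta+\Delta)$. If $t_i\in[(j+1)\eta,(j+2)\eta)$, put $s=j\eta$. Replacing $g_{t_i}$ by $g_s$ costs at most $C(\varpi(2\eta)+\sqrt\eta)$.

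Apply (10) at time $s$, with $h=\sqrt{t_i-s}$ and $u=1$. The frozen law has bounded density and bounded second moment. Therefore
$$E|g_s(X_i+\varepsilon y)-g_s(X_i)|\le C\sqrt\eta+C\eta^{-d/2}E\int_{|x|\le1}|g_s(X_s+x+\varepsilon y)-g_s(X_s+x)|\,dx.$$
Only finitely many values of $s$ occur. For each, the last expectation tends to 0, by continuity of translations in $L^1_{\rm loc}$ and bounded convergence. Letting $n\to\infty$ and then $\eta\to0$ proves (16).

By dominated convergence, the absolute value of the left side of (16) remains $\mathbf o(1)$ after integration in $y$ against a fixed finite measure. Covering a compact set by finitely many small balls extends this to tame arrays.

To obtain the first assertion, take the absolute value of the error, condition on $\mathcal F_{t_i}$, and use the tame array $|\nu_i|*\Pi_{i,u}$, where $\Pi_{i,0}=\iota$. The choice $\nu_i=\iota$ gives (15). ∎

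### 6.2 The corrector

For admissible $\Theta$ and $h=\varepsilon$, put $M^\Theta=\int_0^1\mu^\Theta_u\,du$.

**Lemma 9.** *For small $\varepsilon$ there are signed measures $\kappa^\Theta$, of mass $1/2$ and uniformly bounded total variation, such that*
$$M^\Theta-\iota=(\mu_1^\Theta-\iota)*\kappa^\Theta.\tag{17}$$
*There is also a family $\kappa^0(c)$ of mass $1/2$, independent of $n$ and $C^1$ in total variation, such that $\sup_\Theta\|\kappa^\Theta-\kappa^0(c)\|_{TV}\to0$ and*
$$\|\kappa^{\Theta'}-\kappa^\Theta-(c'-c):\partial_c\kappa^0(c)\|_{TV}\le C\varepsilon\,d_\varepsilon(\Theta,\Theta')+C|c'-c|^2+o(1)|c'-c|.\tag{18}$$
*The $o(1)$ is uniform in $\Theta,\Theta'$.*

*Proof.* Drop the superscript $\Theta$ and set
$$N=\int_0^1(1-u)\mu_u\,du,\qquad U=\iota+N-M,\qquad Q=\iota+M-\mu_1.$$
Write $\hat\mu_u=e^{u\psi}$, so that $\operatorname{Re}\psi\le0$. Then $\psi\hat M=\hat\mu_1-1$ and $\psi\hat N=\hat M-1$. It follows that
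$$\hat U=(1-\psi)\hat N,\qquad\hat Q=(1-\psi)\hat M.$$

Define $U^0(c)$ and $Q^0(c)$ in the same way, with $\varphi_{uc}$ in place of $\mu_u$. With $v=\xi^\top c\xi/2$,
$$\widehat{Q^0(c)}(\xi)=(1+v)\,\frac{1-e^{-v}}v\ge1.$$
Wiener's lemma states that if $k\in L^1(\mathbb R^d)$ and $1+\hat k$ has no zero, then $\iota+k$ is invertible in the convolution algebra of finite measures. Hence $Q^0(c)$ is invertible. Its inverse is continuous in $c$, and so is bounded on the compact set $\mathcal C$.

Integrating (6) in $u$ shows that $(U,Q)\to(U^0(c),Q^0(c))$ uniformly in $\Theta$. By a Neumann series, $Q^{-1}$ exists and is uniformly bounded for small $\varepsilon$. Define
$$\kappa=U*Q^{-1},\qquad\kappa^0=U^0*(Q^0)^{-1}.$$
Then $\hat\kappa\hat M=\hat N$. Evaluating at $\xi=0$ gives mass $1/2$, and likewise for $\kappa^0$. Multiplying by $\psi$ gives (17).

Integrating (7) in $u$ gives the analogue of (18) for $U$ and $Q$. By the resolvent identity, the map $(U,Q)\mapsto U*Q^{-1}$ has a Lipschitz derivative and a quadratic Taylor remainder wherever $U$ and $Q^{-1}$ are bounded. By Lemma 5(b), the increments of $(U,Q)$ are at most $C\min(1,\varrho_\varepsilon)$, so their squares are at most $C(|c'-c|^2+\varepsilon d_\varepsilon)$. This proves (18). ∎

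### 6.3 The Riemann sum error

Call an array $\xi$ *negligible* if $\max_{k\le T/\Delta}|\varepsilon\sum_{i<k}\xi_i|\to0$ in probability. Write $\xi_i\simeq\xi'_i$ if the difference is negligible. We use four facts.

- **(N1)** An array that is $\mathbf o(\varepsilon)$ is negligible.
- **(N2)** If $\xi_i$ is $\mathcal F_{t_{i+1}}$-measurable and $[\xi]_2\to0$, then $\xi_i\simeq E_i\xi_i$, by Doob's inequality.
- **(N3)** If $\xi$ is bounded, then $\xi_{i+1}-\xi_i$ is negligible.
- **(N4)** If $\alpha_i$ is bounded and $\mathcal F_{t_i}$-measurable, then $\alpha_i:(c_{i+1}-c_i)$ and $\alpha_i:\int_0^1(c_{t_i+u\Delta}-c_i)\,du$ are negligible. This follows from (3), (N1) and (N2), since their conditional means are $O(\Delta)$.

Put
$$G_s(z)=\int f(s,z,x)\,\pi^n_s(dx),\qquad\bar G_i(z)=\int f(t_i,z,x)\,\mu_{i,1}(dx).$$
These functions are uniformly bounded.

**Proposition 10.** $\displaystyle\int_0^1G_{t_i+u\Delta}(X_{t_i+u\Delta})\,du\simeq\bar G_i(X_i)$.

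*Proof.* Write $s=t_i+u\Delta$, and introduce the regular fields
$$g_t(z)=\int f(t,z,x)\varphi_{c_t}(x)\,dx,\qquad g'_t(z)=\frac12\int f(t,z,x)\nabla^2\varphi_{c_t}(x)\,dx.$$
By (6), $\bar G_i-g_{t_i}\to0$ uniformly, so Lemma 8 also applies with $\bar G_i$ in place of $g_{t_i}$. Since $\pi^n_s=\mu_1^{\Theta_s}$, the bounds (3), (7), (11) and $\varpi(\Delta)=o(\varepsilon)$ give
$$\int_0^1\|G_s-\bar G_i-g'_{t_i}:(c_s-c_i)\|_\infty\,du=\mathbf o(\varepsilon),\tag{19}$$
$$\|\bar G_{i+1}-\bar G_i-g'_{t_i}:(c_{i+1}-c_i)\|_\infty=\mathbf o(\varepsilon).\tag{20}$$

*Step 1: freeze the function.* Evaluate the expression in (19) at $X_s$. By Lemma 8, (3) and Cauchy–Schwarz, replacing $g'_{t_i}(X_s)$ by $g'_{t_i}(X_i)$ costs $\mathbf o(\varepsilon)$. By (N4),
$$\int_0^1G_s(X_s)\,du\simeq\int_0^1\bar G_i(X_s)\,du .$$

*Step 2: take conditional means.* The array $\int_0^1\bar G_i(X_s)\,du-\bar G_i(X_i)$ is bounded and is $\mathbf o(1)$. By (N2) and Proposition 7, it is equivalent under $\simeq$ to
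$$(M^{\bar\Theta_i}-\iota)\circ\bar G_i(X_i)+\varepsilon\int_0^1q_{i,u}\circ\bar G_i(X_i)\,du .$$
The last term is $\mathbf o(\varepsilon)$ by Lemma 8, because $q_{i,u}$ has mass 0. Put $\kappa_i=\kappa^{\bar\Theta_i}$, which is tame, and $H_i=\kappa_i\circ\bar G_i$. By (17), the first term equals $(\mu_{i,1}-\iota)\circ H_i(X_i)$.

*Step 3: return to the path.* The array $H_i(X_{i+1})-H_i(X_i)$ is bounded, and it is $\mathbf o(1)$ by Lemma 8. By Proposition 7, its conditional mean is
$$(\mu_{i,1}-\iota)\circ H_i(X_i)+\varepsilon(q_{i,1}*\kappa_i)\circ\bar G_i(X_i)+\mathbf o(\varepsilon).$$
The middle term is $\mathbf o(\varepsilon)$, again because its kernel is tame and has mass 0. By (N2) and (N3),
$$(\mu_{i,1}-\iota)\circ H_i(X_i)\simeq H_i(X_{i+1})-H_i(X_i)\simeq-(H_{i+1}-H_i)(X_{i+1}).$$

*Step 4: the change of the corrector.* Expand $H_{i+1}-H_i$ using (18) and (20). The cross term $(\kappa_{i+1}-\kappa_i)\circ(\bar G_{i+1}-\bar G_i)$ has two bounded factors, each of size at most $C|c_{i+1}-c_i|+\mathbf o(\varepsilon)$. It is therefore $\mathbf o(\varepsilon)$. In supremum norm, we obtain
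$$H_{i+1}-H_i=K_i:(c_{i+1}-c_i)+\mathbf o(\varepsilon),\qquad K_i=\partial_c\kappa^0(c_i)\circ g_{t_i}+\kappa_i\circ g'_{t_i}.$$
The kernels $\partial_c\kappa^0(c_i)$ and $\kappa_i$ are tame, with masses 0 and $1/2$. Lemma 8 gives $K_i(X_{i+1})=\frac12g'_{t_i}(X_i)+\mathbf o(1)$, with a bounded error. By Cauchy–Schwarz,
$$(H_{i+1}-H_i)(X_{i+1})=\tfrac12g'_{t_i}(X_i):(c_{i+1}-c_i)+\mathbf o(\varepsilon).$$
This is negligible by (N1) and (N4). ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Put
$$\zeta_i=f\big(t_i,X_i,(X_{i+1}-X_i)/\varepsilon\big),\qquad\zeta'_i=f\big(t_i,X_i,\sigma_i(W_{t_{i+1}}-W_{t_i})/\varepsilon\big).$$
The last incomplete time interval contributes $O(\varepsilon)$ to the normalized error. By Proposition 10, up to a term tending to 0 uniformly in probability, that error equals
$$\varepsilon\sum_{i<[t/\Delta]}\big(E_i\zeta_i-\bar G_i(X_i)\big)+\varepsilon\sum_{i<[t/\Delta]}(\zeta_i-E_i\zeta_i).\tag{21}$$

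*The first sum.* Proposition 7 is a norm estimate, so it applies to the random Borel function $f(t_i,X_i,\cdot)$. Thus
$$E_i\zeta_i-\bar G_i(X_i)=\varepsilon\,q_{i,1}\big(f(t_i,X_i,\cdot)\big)+\mathbf o(\varepsilon).$$
Apply (15) to the regular field $\int f(t,z,x)\nabla^3\varphi_{c_t}(x)\,dx$. Use (3) and (11) to replace $\bar\ell_i$ by $\ell_s$. It follows that the first sum in (21) converges to $\int_0^tA_s\,ds$, uniformly in probability.

*Replacing $\zeta$ by $\zeta'$.* Let $f^\eta$ be the convolution of $f$, in $x$, with a smooth mollifier supported in the ball of radius $\eta\le1$. Then $|f^\eta|\le Cw$ and $|\nabla_xf^\eta|\le C_\eta w$. The field
$$r^\eta_t(z)=\int|f-f^\eta|(t,z,x)\,\varphi_{c_t}(x)\,dx$$
is regular. Use (8) for $f^\eta$, and (14) and (15) for $f-f^\eta$. This gives
$$\limsup_n\,[\zeta-\zeta']_1\le2E\int_0^Tr^\eta_s(X_s)\,ds .$$
The right side tends to 0 as $\eta\to0$, by dominated convergence. Since $[\zeta-\zeta']_{\bar p}$ is bounded, $[\zeta-\zeta']_2\to0$. By (N2), we may replace $\zeta$ by $\zeta'$ in the second sum of (21).

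*The martingale limit.* Put $\xi_i=\varepsilon(\zeta'_i-E_i\zeta'_i)$. By (15), in probability,
$$\sum_{i<[t/\Delta]}E_i[\xi_i\xi_i^\top]\to\int_0^t(\Sigma_s+R_sR_s^\top)\,ds,\qquad\sum_{i<[t/\Delta]}E_i\big[\xi_i(W_{t_{i+1}}-W_{t_i})^\top\big]\to\int_0^tR_s\,ds .$$
Moreover $E_i\xi_i=0$ and $\sum_iE_i|\xi_i|^4=O(\Delta)$. By (O), $\xi_i$ is conditionally uncorrelated with the increment of every bounded martingale orthogonal to $W$.

These are the hypotheses of the stable martingale CLT [13, Theorem IX.7.28]. Its conclusion is that the partial sums of $\xi_i$ converge stably to $\int R\,dW+\int\Sigma^{1/2}d\overline W$. ∎

**Proof of Corollary 3.** Condition (J) holds by Proposition 2(a). We have $\pi^n_s=\varphi_{c_s}(\cdot-\varepsilon b^0_s)*\eta$, where $\eta$ is the law of the uncompensated sum of the normalized jumps. If $\delta=0$, then $\eta=\iota$.

Otherwise $p<1$, the function $\chi(v)=\min(v,v^p)$ is subadditive, and $\|\varphi_c(\cdot-x)-\varphi_c\|\le C\chi(|x|)$. After localization,
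$$\|\varphi_{c_s}*\eta-\varphi_{c_s}\|\le C\varepsilon\int\varepsilon\,\chi\big((1\wedge\gamma_k)/\varepsilon\big)\,d\lambda=o(\varepsilon),$$
by dominated convergence. In both cases,
$$\|\pi^n_s-\varphi_{c_s}+\varepsilon\,b^0_s\cdot\nabla\varphi_{c_s}\|=o(\varepsilon)$$
locally uniformly in $s$. Now apply Theorem 1. ∎

## 8. Sharpness

In these examples $d=1$, and $L$ is a symmetric stable process with $Ee^{i\xi L_t}=e^{-t|\xi|^\beta}$.

**Invertibility cannot be dropped.** Take $X_t=t$, $f=1_{\mathbb Q}(z)$ and $\Delta=1/n$. Then $V^n_1=1$, while the centering is 0.

**The Gaussian centering fails above index 1.** For $X=W+L$ and $f=\cos x$,
$$\pi^n_s(f)=\exp\big(-\tfrac12-\Delta^{1-\beta/2}\big)+O(\Delta).$$
If $\beta>1$, the difference from $e^{-1/2}$ is of larger order than $\sqrt\Delta$.

**Condition (2) cannot be omitted.** Let $r_k$ be the Rademacher functions, and put $a(t)=1+\sum_{k\ge1}k^{-2}(1+r_k(t))$. Take $X=W+\int a^{1/\beta}dL$ with $3/2<\beta<2$, $f=\cos x$ and $\Delta=2^{-n}$. The centering at time 1 is
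$$\int_0^1\exp\big(-\tfrac12-\Delta^{1-\beta/2}a(s)\big)\,ds+O(\Delta).$$
The mean $EV^n_1$ is the same integral with $a$ replaced by its average on each grid cell. The variance of $a$ on each cell is $\sum_{k>n}k^{-4}$. By convexity, the two integrals differ by at least a constant times $\Delta^{2-\beta}n^{-4}$, which is much larger than $\sqrt\Delta$. Since $\operatorname{Var}V^n_1\le\Delta$, the normalized error is not tight.

**The time modulus in (F) is sharp.** The function $f(t)=\sum_{k\ge0}2^{-k/2}\cos(2^{k+1}\pi t)$ is $\frac12$-Hölder. For $\Delta=2^{-n}$, the normalized error at time 1 equals $\sum_{j\ge0}2^{-j/2}$. The limit in Theorem 1 would be 0.

**The growth condition $p<1$ is sharp.** Let $X$ be a Brownian motion plus an independent Poisson process, and let $f=|x|$. Each Poisson jump produces a jump of the normalized error whose size tends to 1. No continuous limit is possible.

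**The rate in Corollary 4 is optimal.** Let $X=W$ and $\Delta=1/n$. Suppose that, for some $a_n\to0$, the error at time 1 is $O_P(a_n\sqrt\Delta)$ for every $g\in C_b$. By the Banach–Steinhaus theorem for linear maps $C_b\to L^0$, this bound is uniform over the unit ball of $C_b$.

Take $g(z)=\cos(\theta z)$ and let $\theta\to\infty$ with $n$ fixed. The error divided by $\sqrt\Delta$ converges in law to $n^{-1/2}\big(1+\sum_{i=1}^{n-1}\cos U_i\big)$, where the $U_i$ are independent and uniform on $[0,2\pi]$. This tends in law to $N(0,1/2)$ as $n\to\infty$, a contradiction.
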